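\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{maintheorem}[theorem]{Main Theorem}{\bfseries}{\itshape}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\itshape}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating Fixpoints of Approximated\\ and Sampled Functions:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fixpoints of Approximated and Sampled Functions}
\institute{}
\maketitle

\begin{abstract}
The value of a quantitative system is often the least fixpoint of a monotone, non-expansive function over the non-negative reals. Dampened Mann iteration, introduced by Baldan, Gurke, K\"onig, Padoan and Wittbold, approaches this fixpoint using only approximations of the function. The known convergence conditions are merely sufficient, and they exclude the model-free setting, where each step sees a single random sample. We determine exactly which learning rates, dampening factors and error bounds guarantee convergence, also for chaotic iteration. We then prove convergence in the model-free setting for all subhomogeneous functions. In particular, undiscounted Q-learning with an occasional rescaling of its table converges almost surely under the usual step size conditions. This holds in every Markov decision process and every concurrent stochastic game with non-negative rewards, regardless of end-components. For arbitrary functions, sampling imposes one further condition, which we determine exactly for synchronous iteration. For learning rates $n^{-a}$ and dampening factors $n^{-b}$ it reads $b<3a/2$.
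\end{abstract}

\section{Introduction}

Reachability probabilities and expected total rewards in Markov decision processes (MDPs) and stochastic games are least fixpoints of monotone, non-expansive functions $f\colon\Rp^d\to\Rp^d$. In reinforcement learning $f$ is unknown, and at step $n$ one only has an estimate $f_n$. Without discounting, $f$ may have many fixpoints, so an early over-estimate can persist forever. To correct such errors, Baldan, Gurke, K\"onig, Padoan and Wittbold~\cite{BGKPW} proposed the \emph{dampened Mann iteration}
\begin{equation}\label{eq:iter}
x_{n+1}=(1-\beta_n)\bigl(\alpha_nx_n+\lambda_nf_n(x_n)\bigr),\qquad \alpha_n=1-\lambda_n,
\end{equation}
with learning rates $\lambda_n$ and dampening factors $\beta_n$.

Their two main theorems give convergence to the least fixpoint $\mu f$, for instance if $\lambda_n\to1$, $\beta_n\to0$ and $\sum\beta_n=\infty$. The first requires that $\sum\|f_n-f\|<\infty$, or that $(f_n)$ is monotone and $\mu f_n\to\mu f$. The second concerns Bellman operators of empirical models of an MDP. Baldan, Gurke, K\"onig and Wittbold~\cite{BGKW} extended the theory to \emph{progressing} schemes, where $\beta_n/\lambda_n\to0$ and $\sum\beta_n=\infty$, and to errors with $\sum\lambda_n\|f_n-f\|<\infty$. They also treated chaotic iteration and empirical models of simple stochastic games. These conditions are not necessary. Nor do they cover model-free learning, where $f_n$ is built from one sample and converges to $f$ only on average. Both papers name this setting as a goal.

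\paragraph{Aim of the paper.}
We address the following question.

\smallskip
\noindent\fbox{\parbox{0.96\textwidth}{\textsc{Limits of dampened Mann iteration:} For which parameters $\lambda_n,\beta_n$ and which kinds of estimates $f_n$, including single random samples, is \eqref{eq:iter} guaranteed to converge to $\mu f$?}}

\paragraph{Single samples create new difficulties.}
Dampening is needed in the model-free setting, but it is not always enough.

\begin{example}[Q-learning gets stuck]
Consider an MDP with one non-final state and two actions. Action \emph{stay} is a self-loop without reward. Action \emph{leave} terminates with reward $0$ or $2$, each with probability $1/2$. Both actions have value $1$. Run Q-learning from $0$ with rate $1/N$ at the $N$-th use of an action, starting with \emph{leave} and then \emph{stay}. With probability $1/2$ the estimate for \emph{stay} becomes $2$, and then it never changes again.
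\end{example}

\begin{example}[Noise can outgrow dampening]\label{ex:ratchet}
Let
\begin{equation}\label{eq:ratchet}
F_\xi(x,y)=(M,\,M+\xi),\qquad M=\max(x,y-1),
\end{equation}
where $\xi$ is $0$ or $2$ with equal probability. The mean of $F_\xi$ has least fixpoint $(0,1)$. Upward fluctuations of $y$ raise $x$, while downward fluctuations are ignored by the maximum. The scheme $\lambda_n=(n+2)^{-3/5}$, $\beta_n=(n+2)^{-1}$ is progressing and has $\sum\lambda_n^2<\infty$. Yet if we start at $(0,1)$ and draw a fresh $\xi$ at each step, then almost surely the iteration does not converge to $(0,1)$ (see Appendix~\ref{app:general}).
\end{example}

\paragraph{A sharp theory for approximated and sampled functions.}
Write $a_n\ll b_n$ if $\sum b_n=\infty$ and the sum of the $a_n$ over a stretch of indices with $b$-sum at most $1$ tends to zero as the stretch moves to infinity. Our contributions are the following.
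\begin{itemize}
\item We characterise the parameters and error bounds $\|f_n-f\|\le\eps_n$ that guarantee convergence (Theorem~\ref{th:errors}). For scalar parameters the condition is
\[\lambda_n\eps_n\ll\beta_n\ll\lambda_n.\]
We also characterise when an upper bound on the $f_n$ makes error rates unnecessary (Theorem~\ref{th:envelope}).
\item We show that for subhomogeneous functions, every scheme that is correct for known functions remains correct under sampling, provided it can estimate means (Theorem~\ref{th:subhom}). This yields convergence of dampened Q-learning and its model-based variants for all MDPs and concurrent games with non-negative rewards, even if some values are infinite.
\item For arbitrary sampled functions and scalar parameters with $\sum\lambda_n^2<\infty$, we show that the exact condition is $\lambda_n\sigma_n\ll\beta_n\ll\lambda_n$. Here $\sigma_n$ is the standard deviation of the averaged noise (Theorem~\ref{th:noise}). We also give a scheme that works for all such functions and all fair update orders (Theorem~\ref{th:harmonic}).
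\end{itemize}
Complete proofs are in the appendix.

\section{Preliminaries and Notation}\label{se:prelim}

\subsection{Monotone Non-Expansive Functions}

Order, products, limits and real functions act on vectors componentwise, and a number also denotes the corresponding constant vector. We write $x(i)$ for the $i$-th component, $\|x\|$ for the supremum norm, and $x^+=\max(x,0)$. Let $\M$ be the set of monotone, non-expansive functions $\Rp^d\to\Rp^d$.

Every $f\in\M$ extends to $[0,\infty]^d$ by $f(y)=\sup_kf(\min(y,k))$. We use the conventions $0\cdot\infty=0$ and $(t-\infty)^+=0$. Monotonicity and non-expansiveness give $f(y+t)\le f(y)+t$ for numbers $t\ge0$, and hence
\begin{equation}\label{eq:onesided}
f(x)\le f(y)+\|(x-y)^+\|\qquad(x\in\Rp^d,\ y\in[0,\infty]^d).
\end{equation}
By \eqref{eq:onesided}, the extension preserves suprema of increasing sequences. Thus $\mu f=\sup_kf^k(0)$ is its least fixpoint. We allow $\mu f$ to have infinite components, and convergence is meant in $[0,\infty]^d$. Functions between spaces of different dimensions are extended in the same way, and extension commutes with composition. A function on a box $\{x\mid 0\le x\le c\}$, as in~\cite{BGKW}, is covered by passing to $x\mapsto f(\min(x,c))$.

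\subsection{Comparing Sequences on Windows}

\begin{definition}[Negligible sequence]
Let $a_n\in\mathbb{R}$ and $b_n\in[0,1]$. A \emph{$b$-window} is an interval of indices $\{m,\dots,n\}$ with $\sum_{k=m}^nb_k\le1$. We write $a_n\ll b_n$ if $\sum b_n=\infty$ and
\[\lim_{m\to\infty}\ \sup\Bigl\{\Bigl|\sum_{k=m}^na_k\Bigr|\ \Big|\ \{m,\dots,n\}\text{ is a $b$-window}\Bigr\}=0.\]
For sequences of vectors this is required in each component.
\end{definition}

If $\sum b_n=\infty$, then $a_n\ll b_n$ holds whenever $a_n=o(b_n)$ or $\sum a_n$ converges. The relation is preserved by linear combinations of the left-hand sides, and it implies $a_n\to0$. It is a form of the Kushner--Clark condition~\cite{KC}, and the next lemma is essentially known~\cite{WCK}.

\begin{lemma}\label{le:window}
Let $b_n\in[0,1]$, $\sum b_n=\infty$ and $s_{n+1}=(1-b_n)s_n+a_n$. Then $s_n\to0$ if and only if $a_n\ll b_n$.
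\end{lemma}

\subsection{Stochastic Games and Markov Decision Processes}

A \emph{(concurrent) game} $G$ has a finite set $S$ of states, some of them final. Each non-final state $s$ has finite non-empty action sets $A(s)$ and $B(s)$. Each triple $c=(s,a,b)$ has a distribution $T(c,\cdot)$ on $S$ and rewards $R(c,s')\ge0$. For a vector $q$ indexed by triples, let
\[\val(q)(s)=\max_{p}\ \min_{b\in B(s)}\sum_{a\in A(s)}p(a)\,q(s,a,b),\]
where $p$ ranges over distributions on $A(s)$, and let $\val(q)(s)=0$ for final $s$. Put
\[L(v)(c)=\sum_{s'\in S}T(c,s')\bigl(R(c,s')+v(s')\bigr).\]
The Bellman operators are $f_G=\val\circ L$ and $g_G=L\circ\val$. The undiscounted values are $v^*=\mu f_G$ and $q^*=\mu g_G$. An MDP is a game in which all $B(s)$ are singletons. Simple stochastic games and reachability objectives are special cases as well.

\section{Exact Schemes for Known Functions}\label{se:exact}

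We impose no conditions on the parameters in advance. They may depend on the component, which covers chaotic iteration.

\begin{definition}[Scheme]
A \emph{scheme} $\Sc$ consists of sequences $\lambda_n\in[0,1]^d$ and $\beta_n\in[0,1)^d$. It is \emph{scalar} if these are constant vectors. It is \emph{exact} if, for all $f\in\M$ and $x_0\in\Rp^d$, iteration \eqref{eq:iter} with $f_n=f$ converges to $\mu f$.
\end{definition}

Throughout, $(x_n)$ is the sequence generated by \eqref{eq:iter}. We bound it from below and from above separately.

The \emph{running average} of a sequence $(a_n)$ is given by $\bar a_0=0$ and $\bar a_{n+1}=\alpha_n\bar a_n+\lambda_na_n$. For $\lambda_n=1/(n+1)$ it is the arithmetic mean. We say that $f_n\to f$ \emph{on average} if $\bar f_n(x)\to f(x)$ for all $x\in\Rp^d$. If $\sum\lambda_n=\infty$, Lemma~\ref{le:window} shows that
\begin{equation}\label{eq:average}
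\bar a_n\to a\iff\lambda_n(a_n-a)\ll\lambda_n.
\end{equation}
In that case pointwise convergence implies convergence on average.

\begin{lemma}[Lower bound]\label{le:lower}
Let $\beta_n\ll\lambda_n$ and $f,f_n\in\M$, with $f_n\to f$ on average. Then $\liminf x_n\ge\mu f$.
\end{lemma}

The upper bound is governed by a single test sequence, which does not depend on $f$.

\begin{definition}[Absorbed errors]
A scheme \emph{absorbs} a sequence $\eps_n\in\Rp^d$ if $u_n\to0$, where
\begin{equation}\label{eq:test}
u_0=1,\qquad u_{n+1}=(1-\beta_n)\bigl(\alpha_nu_n+\lambda_n(\|u_n\|+\eps_n)\bigr).
\end{equation}
\end{definition}

\begin{lemma}[Comparison]\label{le:compare}
Let $\Sc$ absorb $(\eps_n)$ and let $f_n\in\M$. Suppose that $m_n\in[0,\infty]^d$ satisfies, for all large $n$,
\[(1-\beta_n)\bigl(\alpha_nm_n+\lambda_nf_n(m_n)\bigr)\le m_{n+1}+(1-\beta_n)\lambda_n\eps_n.\]
Then $(x_n-m_n)^+\to0$.
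\end{lemma}

\begin{theorem}[Characterisation of exactness]\label{th:exact}
A scheme is exact if and only if $\beta_n\ll\lambda_n$ and it absorbs the zero sequence. Equivalently, the iteration converges to the least fixpoint for the two functions $x\mapsto1$ and $x\mapsto\|x\|$, from every starting point.

If every $\beta_n$ is a constant vector, then exactness means $\beta_n\ll\lambda_n$ and $\sum\beta_n=\infty$.
\end{theorem}

Consequently, any divergent learning rates can be completed to an exact scheme online, whatever the order of the updates.

\begin{example}[Dampening by rounds]\label{ex:rounds}
Suppose $\sum_n\lambda_n(i)=\infty$ for all $i$. Divide time into rounds. A round ends as soon as every component has collected learning rates of total at least $1$ in that round. At the last step of round $k\ge1$, set $\beta_n=1/(k+1)$ in all components. At all other steps set $\beta_n=0$. Then $\sum\beta_n=\infty$. A $\lambda(i)$-window contains at most two ends of rounds, so $\beta_n\ll\lambda_n$. The scheme is therefore exact.
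\end{example}

\section{Fixpoints of Approximated Functions}\label{se:approx}

\subsection{Approximations with Error Bounds}

\begin{maintheorem}[Approximated Mann iteration]\label{th:errors}
For a scheme $\Sc$ and a sequence $\eps_n\in\Rp^d$, the following are equivalent.
\begin{enumerate}
\item We have $x_n\to\mu f$ for all $f\in\M$, all $x_0$, and all $f_n\colon\Rp^d\to\Rp^d$ with $|f_n(x)-f(x)|\le\eps_n$ for every $x$.
\item We have $\beta_n\ll\lambda_n$, and $\Sc$ absorbs $(\eps_n)$.
\end{enumerate}
If the scheme and the errors are scalar, then (2) is equivalent to
\[\lambda_n\eps_n\ll\beta_n\ll\lambda_n.\]
The theorem remains true if (1) is restricted to $f_n\in\M$.
\end{maintheorem}

Every exact scheme absorbs all errors with $\sum\lambda_n\eps_n<\infty$, so the summability criteria of~\cite{BGKPW,BGKW} follow. For scalar schemes and errors, (2) implies (1) also on the closed convex domains used in~\cite{BGKPW}. Both facts are proved in Appendix~\ref{app:approx}.

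\begin{example}
For $\lambda_n=1$ and $\beta_n=1/(n+2)$, the admissible error bounds are exactly those with $\sum_{k=n}^{2n}\eps_k\to0$. So the non-summable bound $1/(n\log n)$ is admissible, whereas $1/n$ is not.
\end{example}

\subsection{Approximations without Error Bounds}

Often no rate of convergence is available. In that case we look for vectors that the estimates fail to push upwards, at least on average.

\begin{definition}[Barrier]
A vector $v\in[0,\infty]^d$ is a \emph{barrier} for $(f_n)$ if each component $i$ satisfies one of the following conditions:
\begin{enumerate}
\item $\bar f_n(v)(i)\le v(i)$ for all large $n$;
\item $f_n(v)(i)\le v(i)$ for all large $n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:barrier}
If $\Sc$ is exact and $v$ is a barrier for a sequence $f_n\in\M$, then $\limsup x_n\le v$.
\end{proposition}

For example, if $f_n\to f$ pointwise, then $\mu(\sup_{n\ge N}f_n)$ is a barrier for each $N$. Hence $x_n\to\mu f$ whenever these vectors tend to $\mu f$. This includes the criterion of~\cite{BGKPW} for monotone sequences. When only an upper bound on the estimates is given, barriers yield an exact answer.

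\begin{theorem}[Convergence without a rate]\label{th:envelope}
Let $\Sc$ be exact. Let $f\le h$ be in $\M$, with $\mu f$ finite, and put $h_\eta=(1-\eta)f+\eta h$ for $\eta\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item We have $x_n\to\mu f$ for all $x_0$ and all $f_n\in\M$ such that $f_n\le h$ and $f_n\to f$ on average.
\item We have $\mu h_\eta\to\mu f$ as $\eta\to0$.
\end{enumerate}
If (2) fails, then no deterministic procedure that computes $x_n$ from $f_0,\dots,f_{n-1}$ converges to $\mu(\lim f_n)$ for all pointwise convergent sequences in $\{h_\eta\}$.
\end{theorem}

Condition (2) fails for $f(x)=\min(x,1)$ and $h=1$. Hence the approximation problem posed in~\cite{BGKPW} has no deterministic solution without some additional hypothesis.

\section{Model-Free Learning of MDPs and Stochastic Games}\label{se:games}

\subsection{Sampling}

\begin{assumption}\label{as:sample}
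Let $P$ be a probability distribution and let $F_\xi\in\M$ be a family such that $\xi\mapsto F_\xi(x)$ is measurable for each $x$. Let $f(x)=\int F_\xi(x)\,dP(\xi)$. We assume that $F_\xi(0)$ is square-integrable, and that so is $F_\xi(\mu f)(i)$ whenever $\mu f(i)<\infty$.
\end{assumption}

The second integrability condition follows from the first if $\mu f$ is finite. Both hold if $P$ has finite support. Note that $f\in\M$, and that the formula for $f$ holds on $[0,\infty]^d$ by monotone convergence.

We consider estimates of the form
\[f_n(x)(i)=\int F_\xi(x)(i)\,dP_{n,i}(\xi),\]
where the $P_{n,i}$ are random, finitely supported distributions. The scheme may be random too.

\begin{definition}[Consistency]\label{de:consistent}
The estimates are \emph{consistent} if, for each $i$:
\begin{enumerate}
\item for every $\psi\in L^2(P)$, the running average of $\int\psi\,dP_{n,i}$, formed with the rates $\lambda_n(i)$, converges almost surely to $\int\psi\,dP$;
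\item for every $P$-null set $Z$, almost surely $P_{n,i}(Z)=0$ for all $n$.
\end{enumerate}
\end{definition}

There are two standard ways to choose $P_{n,i}$. In a \emph{model-free} step it is the point mass at a fresh sample, whose law given the past is $P$. In a \emph{model-based} step it is the empirical distribution of the first $N_n(i)\ge1$ terms of an i.i.d.\ sequence with law $P$, where $N_n(i)\to\infty$. The two kinds may be mixed, as in Dyna-Q. We require that $\lambda_n(i)$ and the kind of step are determined by the past.

\begin{lemma}\label{le:consistent}
Such estimates are consistent if, almost surely and for each $i$, we have $\sum_n\lambda_n(i)=\infty$ and the sum of $\lambda_n(i)^2$ over the model-free steps is finite.
\end{lemma}

\subsection{Subhomogeneous Functions}

A function $h$ is \emph{subhomogeneous} if $h(tx)\le t\,h(x)$ for all $t\ge1$. Among monotone functions, this property is preserved by maxima, minima, averages, composition and the addition of non-negative rewards. It fails for the function in Example~\ref{ex:ratchet}, which subtracts a constant.

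For $\delta>0$ let
\[\varphi_\delta(t)=t+\delta\,\frac{t}{1+t},\qquad\varphi_\delta(\infty)=\infty.\]
This function is strictly concave and has slope at least $1$. It satisfies $\varphi_\delta(0)=0$ and $t\le\varphi_\delta(t)\le t+\delta$.

\begin{lemma}[Jensen inequality]\label{le:jensen}
If $h\colon\Rp^d\to\Rp$ is monotone, non-expansive and subhomogeneous, then $h(\varphi_\delta(v))\le\varphi_\delta(h(v))$ for all $v\in[0,\infty]^d$.
\end{lemma}

\begin{maintheorem}[Sampled subhomogeneous functions]\label{th:subhom}
Under Assumption~\ref{as:sample}, let all $F_\xi$ be subhomogeneous. If the estimates are consistent and the scheme is almost surely exact, then $x_n\to\mu f$ almost surely, from every $x_0$.
\end{maintheorem}

\begin{proof}[sketch]
The vector $\varphi_\delta(\mu f)$ is a barrier within distance $\delta$ of $\mu f$. Indeed, if a component of $F_\xi(\mu f)$ really is random, then strict concavity leaves a fixed margin, and the averaged noise eventually falls below it. If the component is not random, then every sample respects the barrier.\qed
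\end{proof}

No relation between the noise and the dampening is required. Exactness cannot be weakened, even for MDPs. The two test functions of Theorem~\ref{th:exact} are the operators $g_G$ of MDPs with one non-final state, in which either all actions terminate with reward $1$ or all actions loop with reward $0$.

\subsection{Dampened Q-Learning}

Given a game, consider the following algorithm. At step $n$, choose a triple $c$ and a rate $\lambda_n(c)\in[0,1]$ based on the past, for instance along a simulated play. The other triples get rate $0$. Observe a successor $s'\sim T(c,\cdot)$ and set
\[q(c):=(1-\lambda_n(c))\,q(c)+\lambda_n(c)\bigl(R(c,s')+\val(q)(s')\bigr).\]
If this step completes round $k$, in the sense of Example~\ref{ex:rounds}, multiply the whole table $q$ by $k/(k+1)$.

Apart from the rescaling, this is undiscounted Q-learning~\cite{WD} for MDPs and minimax Q-learning~\cite{Littman} for games. It needs one additional number per table entry and stores no transition data.

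\begin{corollary}[Dampened Q-learning]\label{co:q}
Suppose that almost surely $\sum_n\lambda_n(c)=\infty$ and $\sum_n\lambda_n(c)^2<\infty$ for all $c$. Then, for every game and every non-negative initial table, $q$ converges to $q^*$ almost surely. The same holds for any other dampening that makes the scheme exact, and if model-based steps are interleaved as in Lemma~\ref{le:consistent}.
\end{corollary}

The operator $f_G$ is not an average of samples, since $\val$ is applied after the expectation. The same barrier nevertheless applies. This extends the model-based theorems of~\cite{BGKPW,BGKW} to concurrent games and to all exact schemes.

\begin{theorem}[Empirical models of games]\label{th:model}
Let $G_n$ be the game $G$ with transition probabilities $T_n$. Suppose that $T_n\to T$ and that $T_n(c,s')=0$ whenever $T(c,s')=0$. Then, for every exact scheme and every $x_0$, the iteration with $f_n=f_{G_n}$ converges to $v^*$.
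\end{theorem}

\section{General Sampled Functions}\label{se:general}

We now drop subhomogeneity. First let the scheme be deterministic and scalar, and let $f_n=F_{\xi_n}$ for independent samples $\xi_n$ with law $P$. Define $\sigma_n\ge0$ by
\[\sigma_0=0,\qquad\sigma_{n+1}^2=(1-\beta_n)^2\bigl(\alpha_n^2\sigma_n^2+\lambda_n^2\bigr).\]
This is the standard deviation of the iterates for a constant function observed with noise of unit variance.

\begin{maintheorem}[Noise threshold]\label{th:noise}
Let $d\ge2$, and let $\Sc$ be a deterministic scalar scheme with $\sum\lambda_n^2<\infty$. Then $x_n\to\mu f$ almost surely, for all families satisfying Assumption~\ref{as:sample} and all $x_0$, if and only if
\[\lambda_n\sigma_n\ll\beta_n\ll\lambda_n.\]
For $\lambda_n=(n+2)^{-a}$ and $\beta_n=(n+2)^{-b}$, with $a>1/2$ and $b>0$, this means
\[a<b\le1\qquad\text{and}\qquad b<\tfrac32\,a.\]
\end{maintheorem}

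With $b=1$, for instance, subhomogeneous functions admit every $a\in(1/2,1)$, whereas arbitrary functions require $a\in(2/3,1)$.

Finally, harmonic learning rates average fast enough for all functions and all update orders.

\begin{theorem}[Harmonic learning rates]\label{th:harmonic}
Under Assumption~\ref{as:sample}, suppose that all steps are model-free. Let $\lambda_n(i)=1/N$ if step $n$ is the $N$-th update of component $i$, and $\lambda_n(i)=0$ if $i$ is not updated. If the scheme is almost surely exact, then $x_n\to\mu f$ almost surely. In particular, this holds with dampening by rounds if every component is updated infinitely often.
\end{theorem}

\section{Conclusion}

\paragraph{Related Work.}
The iteration, the notion of exactness and the separate treatment of lower and upper bounds come from~\cite{BGKPW}. Vector parameters and infinite fixpoints were introduced in~\cite{BGKW}. The iteration descends from those of Halpern~\cite{Halpern} and of Kim and Xu~\cite{KimXu}. In that literature, errors that are summable or $o(\beta_n)$ are routinely handled with Xu's lemma~\cite{Xu}. Theorem~\ref{th:errors} identifies the condition that is also necessary for least fixpoints.

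Subtracting a running average of the noise is a standard technique, used by Tsitsiklis~\cite{Tsitsiklis} for asynchronous iteration. His results, and those of Yu and Bertsekas~\cite{YB} on stochastic shortest paths, concern functions with a unique fixpoint. Bravo and Cominetti~\cite{BC} use the technique for undampened synchronous iteration of arbitrary non-expansive functions. They obtain convergence to some random fixpoint if $\sum\lambda_n\sigma_n<\infty$, which gives the sufficient range $a>2/3$. The quantity $\lambda_n\sigma_n$ is thus theirs. Theorem~\ref{th:noise} allows its sum to diverge, identifies the limit as $\mu f$, and proves the converse.

Chang and Bansal~\cite{CB} recently proved convergence of undiscounted Q-learning for reachability in MDPs without non-terminal end-components. For general MDPs, the asymptotic guarantees of Palasamudram et al.~\cite{PSBC} rely on an estimated model. Corollary~\ref{co:q} gives convergence of the values with neither restriction. Continuity of game values under small relative changes of the probabilities is known~\cite{Solan}, and concave changes of variable are a familiar way to obtain strict supersolutions of differential equations. Here the latter device replaces the analysis of end-components in~\cite{BGKPW}.

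\paragraph{Future Work.}
Our results are asymptotic and concern values. In the presence of end-components a greedy policy need not be optimal, so extracting policies requires a further argument. We also do not know an analogue of the exact threshold in Theorem~\ref{th:noise} for chaotic schemes.

\appendix

\section{Proofs for \S\ref{se:prelim} and \S\ref{se:exact}}

\begin{proof}[of Lemma~\ref{le:window}]
We have $\sum_{k=m}^na_k=s_{n+1}-s_m+\sum_{k=m}^nb_ks_k$. On a $b$-window this has absolute value at most $3\sup_{k\ge m}|s_k|$. So $s_n\to0$ implies $a_n\ll b_n$.

Conversely, let $\theta>0$. From some index on, the $a$-sum of every $b$-window has absolute value at most $\theta$. Cut the remaining indices into blocks, each ending as soon as its $b$-sum reaches $1$. A block consists of at most two windows. So in a block starting at $m$, the partial sums $A_j=\sum_{k=m}^{j-1}a_k$ satisfy $|A_j|\le2\theta$. From
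\[s_{j+1}-A_{j+1}=(1-b_j)(s_j-A_j)-b_jA_j\]
we obtain $|s_j|\le|s_m|\prod_{k=m}^{j-1}(1-b_k)+4\theta$, for $j$ up to and including the start of the next block. The product over a whole block is at most $1/e$. Hence $\limsup|s_j|\le7\theta$ along the starts of blocks, and $\limsup|s_j|\le11\theta$ overall.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:lower}]
It suffices to show that, for $p\in\Rp^d$, the inequality $\liminf x_n\ge p$ implies $\liminf x_n\ge f(p)$. Starting from $p=0$, this gives $\liminf x_n\ge f^k(0)$ for all $k$.

Fix $\delta>0$. Put $C=\sup_n\|\bar f_n(p)\|<\infty$ and $\Delta_n=(\bar f_n(p)-\delta-x_n)^+$. For large $n$ we have $f_n(x_n)\ge f_n(p)-\delta$ by \eqref{eq:onesided}. Therefore
\[x_{n+1}\ge(1-\beta_n)\bigl(\bar f_{n+1}(p)-\delta-\alpha_n\Delta_n\bigr)\ge\bar f_{n+1}(p)-\delta-\alpha_n\Delta_n-C\beta_n.\]
Thus $0\le\Delta_{n+1}\le(1-\lambda_n)\Delta_n+C\beta_n$. Comparing with the recursion in Lemma~\ref{le:window} gives $\Delta_n\to0$. Hence $\liminf x_n\ge f(p)-\delta$.\qed
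\end{proof}

\begin{proof}[of Lemma~\ref{le:compare}]
Let $z_n=(x_n-m_n)^+$. Then $x_n\le m_n+z_n$, and $f_n(x_n)\le f_n(m_n)+\|z_n\|$ by \eqref{eq:onesided}. So there is an $N$ such that, for $n\ge N$,
\[z_{n+1}\le(1-\beta_n)\bigl(\alpha_nz_n+\lambda_n(\|z_n\|+\eps_n)\bigr).\]
Since $u_{n+1}\ge(1-\beta_n)u_n$, all components of $u_N$ are positive. Choose $C\ge1$ with $z_N\le Cu_N$. By induction $z_n\le Cu_n$ for all $n\ge N$, and $u_n\to0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:exact}]
If the two conditions hold, exactness follows from Lemma~\ref{le:lower} and from Lemma~\ref{le:compare} with $m_n=\mu f$. An exact scheme is correct on the two test functions.

Now assume that the scheme is correct on these two functions. The function $x\mapsto\|x\|$ has least fixpoint $0$, and its iteration from $1$ is \eqref{eq:test} with $\eps_n=0$. So the zero sequence is absorbed. As $u_{n+1}\ge(1-\beta_n)u_n$, we get $\sum\beta_n=\infty$ in every component.

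For the function $x\mapsto1$ and $x_0=0$, put $r_n=1-x_n\in[0,1]$. Then $r_n\to0$ and
\[r_{n+1}=(1-\lambda_n)r_n+\beta_n(1-\alpha_nr_n).\]
The last terms have divergent sum while $r_n$ is bounded, so $\sum\lambda_n=\infty$ in every component. Lemma~\ref{le:window} gives $\beta_n(1-\alpha_nr_n)\ll\lambda_n$. Since $r_n\to0$, it follows that $\beta_n\ll\lambda_n$.

Finally, if the $\beta_n$ are constant vectors and $\eps_n=0$, then $u_n=\prod_{k<n}(1-\beta_k)$. This tends to $0$ exactly when $\sum\beta_n=\infty$.\qed
\end{proof}

\section{Proofs and Additional Material for \S\ref{se:approx}}\label{app:approx}

\begin{proof}[of Theorem~\ref{th:errors}]
Assume (2). The scheme also absorbs the zero sequence, so it is exact. Let $(y_n)$ be the iteration of $f$ itself from $x_0$. Then $y_n\to\mu f$, and
\[|x_{n+1}-y_{n+1}|\le(1-\beta_n)\bigl(\alpha_n|x_n-y_n|+\lambda_n(\|x_n-y_n\|+\eps_n)\bigr).\]
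By induction $|x_n-y_n|\le u_n$, which proves (1).

Assume (1), possibly only for $f_n\in\M$. Taking $f_n=f$ shows that the scheme is exact, so $\beta_n\ll\lambda_n$. Taking $f(x)=\|x\|$, $f_n=f+\eps_n$ and $x_0=1$ gives $u_n=x_n\to0$.

In the scalar case, $u_{n+1}=(1-\beta_n)u_n+(1-\beta_n)\lambda_n\eps_n$. By Lemma~\ref{le:window}, and since $u_n\to0$ forces $\sum\beta_n=\infty$, absorption is equivalent to $(1-\beta_n)\lambda_n\eps_n\ll\beta_n$. The factor $1-\beta_n$ can be dropped, because $\beta_n\ll\lambda_n$ implies $\beta_n\to0$.\qed
\end{proof}

\paragraph{Summable errors.}
Let $\Sc$ be exact, and let $(u_n^0)$ be its test sequence for zero errors. For each $N$ there is a $C$ with $u_N\le Cu_N^0$. By induction, $u_n\le Cu_n^0+\sum_{k=N}^{n-1}\|\lambda_k\eps_k\|$ for $n\ge N$. Hence $\sum\lambda_n\eps_n<\infty$ implies $u_n\to0$.

\paragraph{Convex domains.}
Let $X\subseteq\Rp^d$ be closed and convex, with $0\in X$. Let $f,f_n\colon X\to X$, where $f$ is monotone, non-expansive and has a fixpoint. Assume (2) with scalar scheme and errors. Let $(y_n)$ be the iteration of $f$ from $0$. Then $y_n\le\mu f$, and as above $\|x_n-y_n\|\le\max(1,\|x_0\|)\,u_n$.

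Applied to $(y_n)$, the proof of Lemma~\ref{le:lower} uses \eqref{eq:onesided} only to pass from $\liminf y_n\ge p$ to $\liminf f(y_n)\ge f(p)$, where $p=f^k(0)\in X$. This step remains valid, because $(y_n)$ is bounded and each of its cluster points $y\in X$ satisfies $f(y)\ge f(p)$. Thus $x_n\to\mu f$.

\begin{proof}[of Proposition~\ref{pr:barrier}]
Put $m_n(i)=\bar f_n(v)(i)$ for the components satisfying the first barrier condition, and $m_n(i)=v(i)$ for the others. For large $n$ we have $m_n\le v$, and so
\[\alpha_nm_n+\lambda_nf_n(m_n)\le\alpha_nm_n+\lambda_nf_n(v)\le m_{n+1}.\]
Apply Lemma~\ref{le:compare} with $\eps_n=0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:envelope}]
Assume (2). For small $\eta\in(0,1)$, the vector $v=\mu h_\eta$ is finite, and $f(v)\le h_\eta(v)=v$. If $f(v)(i)<v(i)$, then $\bar f_n(v)(i)\le v(i)$ for large $n$. If $f(v)(i)=v(i)$, then $h(v)(i)=v(i)$, so $f_n(v)(i)\le v(i)$ for all $n$. Thus $v$ is a barrier. Letting $\eta\to0$ and using Lemma~\ref{le:lower} gives (1).

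Now suppose (2) fails. Since $\mu h_\eta$ increases with $\eta$, there are $i$ and $c>0$ with $\mu h_\eta(i)>\mu f(i)+c$ for all $\eta>0$. Take any procedure that is correct on the eventually constant sequences in $\{h_\eta\}$. For $k=1,2,\dots$ in turn, supply $h_{1/k}$ at least once, and continue to do so until the output satisfies $x_n(i)>\mu f(i)+c$. Each stage ends, by correctness. The resulting sequence converges pointwise to $f$, but $x_n\not\to\mu f$.

This proves the last claim. It also refutes (1), because iteration \eqref{eq:iter} is correct on eventually constant sequences by Lemma~\ref{le:lower} and Proposition~\ref{pr:barrier}.\qed
\end{proof}

\section{Proofs for \S\ref{se:games}}

We use the fact that a square-integrable martingale converges almost surely on the event that the conditional variances of its increments are summable~\cite[\S12.13]{Williams}.

\begin{proof}[of Lemma~\ref{le:consistent}]
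The second consistency condition is clear, since there are countably many samples and each has law $P$. For the first, consider the terms $\lambda_n(i)(\int\psi\,dP_{n,i}-\int\psi\,dP)$. Those from model-free steps are martingale increments with summable conditional variances, so their series converges. Those from model-based steps are $o(\lambda_n(i))$ by the strong law of large numbers. Now apply \eqref{eq:average}.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:jensen}]
Let $v$ be finite and $c=h(v)$. Let $t\mapsto at+b$ be the tangent of $\varphi_\delta$ at $c$. It lies above $\varphi_\delta$, with $a\ge1$ and $b\ge\varphi_\delta(0)=0$. Monotonicity, non-expansiveness and subhomogeneity give, in this order,
\[h(\varphi_\delta(v))\le h(av+b)\le h(av)+b\le ac+b=\varphi_\delta(c).\]
For general $v$, apply this to $\min(v,k)$ and let $k\to\infty$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:subhom}]
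For finite $x$, the vector $F_\xi(x)\le F_\xi(0)+\|x\|$ is square-integrable. So almost surely $\bar f_n(x)\to f(x)$ for all rational $x$. Since the $\bar f_n$ are non-expansive, $f_n\to f$ on average. Lemma~\ref{le:lower} gives $\liminf x_n\ge\mu f$.

Let $v=\mu f$, fix $\delta>0$, and put $w=\varphi_\delta(v)$. We claim that $w$ is almost surely a barrier. Components with $v(i)=\infty$ need no argument, so let $v(i)<\infty$. The function $Y(\xi)=F_\xi(v)(i)$ is square-integrable and has mean $v(i)$. By Lemma~\ref{le:jensen},
\[f_n(w)(i)\le\int\varphi_\delta(Y)\,dP_{n,i}.\]

If $Y$ is $P$-almost everywhere constant, then by the second consistency condition the right-hand side equals $\varphi_\delta(v(i))=w(i)$ for all $n$.

Otherwise, by the first consistency condition, its running average converges to $\int\varphi_\delta(Y)\,dP$. By strict concavity this limit is less than $\varphi_\delta(v(i))=w(i)$. Hence $\bar f_n(w)(i)\le w(i)$ for large $n$.

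This proves the claim. Proposition~\ref{pr:barrier} gives $\limsup x_n\le\mu f+\delta$ almost surely. Take $\delta=1/k$ for $k=1,2,\dots$\qed
\end{proof}

\begin{proof}[of Corollary~\ref{co:q}]
Let $\xi$ select a successor $\xi(c)\sim T(c,\cdot)$ independently for every triple $c$, and put
\[F_\xi(q)(c)=R(c,\xi(c))+\val(q)(\xi(c)).\]
These functions are in $\M$ and subhomogeneous, and their mean is $g_G$. The distribution of $\xi$ has finite support, so Assumption~\ref{as:sample} holds. Component $c$ depends only on $\xi(c)$, and components with rate $0$ do not use their samples. So the algorithm is an instance of \eqref{eq:iter} with model-free steps. Apply Lemma~\ref{le:consistent}, Example~\ref{ex:rounds} and Theorem~\ref{th:subhom}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:model}]
Since $f_n\to f_G$ pointwise, Lemma~\ref{le:lower} gives the lower bound. Let $w=\varphi_\delta(v^*)$, and let $L_n$ be the map $L$ of the game $G_n$. Fix a triple $c$ with $L(v^*)(c)<\infty$, and put $Y(s')=R(c,s')+v^*(s')$. This is finite on the support of $T(c,\cdot)$. As $\varphi_\delta$ has slope at least $1$,
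\[L_n(w)(c)\le\sum_{s'}T_n(c,s')\,\varphi_\delta(Y(s')).\]
If $Y$ is constant on the support of $T(c,\cdot)$, the right-hand side equals $\varphi_\delta(L(v^*)(c))$. Otherwise it converges to a strictly smaller number. In both cases, $L_n(w)\le\varphi_\delta(L(v^*))$ for large $n$. Applying Lemma~\ref{le:jensen} to the components of $\val$, we get
\[f_n(w)\le\val\bigl(\varphi_\delta(L(v^*))\bigr)\le\varphi_\delta\bigl(\val(L(v^*))\bigr)=w.\]
So $w\le v^*+\delta$ is a barrier for every $\delta>0$, and Proposition~\ref{pr:barrier} completes the proof.\qed
\end{proof}

\section{Proofs and Additional Material for \S\ref{se:general}}\label{app:general}

The following lemma lets us replace functions of the averaged noise by their expectations. Its proof is the usual martingale decomposition of an additive functional of a Markov chain.

\begin{lemma}\label{le:conc}
Let $\Sc$ be deterministic and scalar, with $\sum\lambda_n=\infty$ and $\sum\lambda_n^2<\infty$. Let $\zeta_n$ be i.i.d.\ with mean $0$ and variance $\tau^2<\infty$, and define
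\begin{equation}\label{eq:D}
D_0=0,\qquad D_{n+1}=(1-\beta_n)(\alpha_nD_n+\lambda_n\zeta_n).
\end{equation}
Then $\E D_n^2=\tau^2\sigma_n^2\to0$, and $D_n\to0$ almost surely. For all $1$-Lipschitz functions $\psi_n\colon\mathbb{R}\to\mathbb{R}$, the series $\sum\lambda_n(\psi_n(D_n)-\E\psi_n(D_n))$ converges almost surely.
\end{lemma}

\begin{proof}
Put $b_n=1-(1-\beta_n)\alpha_n\ge\lambda_n$. The series $\sum(1-\beta_n)\lambda_n\zeta_n$ converges almost surely, and $\sigma_{n+1}^2\le\alpha_n\sigma_n^2+\lambda_n^2$. So $D_n\to0$ and $\sigma_n\to0$ by Lemma~\ref{le:window}. The formula for $\E D_n^2$ follows from independence.

For $n\ge k$ write $D_n=\pi_{k,n}D_k+U_{k,n}$, where $\pi_{k,n}=\prod_{j=k}^{n-1}(1-b_j)$ and $U_{k,n}$ depends only on $\zeta_k,\dots,\zeta_{n-1}$. Telescoping gives $\sum_{n\ge k}\lambda_n\pi_{k,n}\le1$. Hence
\[H_k(t)=\sum_{n\ge k}\lambda_n\bigl(\E\psi_n(\pi_{k,n}t+U_{k,n})-\E\psi_n(D_n)\bigr)\]
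converges absolutely, is $1$-Lipschitz, and satisfies $|H_k(t)|\le|t|+\E|D_k|$. Consider
\[Z_k=\sum_{n<k}\lambda_n\bigl(\psi_n(D_n)-\E\psi_n(D_n)\bigr)+H_k(D_k).\]
Its increments are
\[Z_{k+1}-Z_k=H_{k+1}(D_{k+1})-\E[H_{k+1}(D_{k+1})\mid\zeta_0,\dots,\zeta_{k-1}].\]
Given the past, $H_{k+1}(D_{k+1})$ is a $\lambda_k$-Lipschitz function of $\zeta_k$. So $(Z_k)$ is a martingale whose increments have conditional variance at most $\lambda_k^2\tau^2$, and it converges almost surely. Since $H_k(D_k)\to0$ almost surely, the series converges too.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:noise}]
\emph{Sufficiency.} The scheme is exact and the estimates are consistent. As in the first paragraph of the proof of Theorem~\ref{th:subhom}, which does not use subhomogeneity, $\liminf x_n\ge v:=\mu f$ almost surely.

If $v(i)<\infty$, define $D_n(i)$ by \eqref{eq:D} with $\zeta_n=f_n(v)(i)-v(i)$. Otherwise let $D_n(i)=0$. Put $\eps_n=\sum_i|D_n(i)|$. Then $\E\eps_n=O(\sigma_n)$, so $\lambda_n\E\eps_n\ll\beta_n$. By Lemma~\ref{le:conc}, almost surely $\lambda_n\eps_n\ll\beta_n$. By Theorem~\ref{th:errors}, the scheme then absorbs $(\eps_n)$.

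The vectors $m_n=v+D_n$ satisfy
\[m_{n+1}\ge(1-\beta_n)(\alpha_nm_n+\lambda_nf_n(v)),\]
so they are non-negative by induction. Moreover $f_n(m_n)\le f_n(v)+\eps_n$. Lemma~\ref{le:compare} applies, and $m_n\to v$. Hence $\limsup x_n\le v$.

\smallskip
\emph{Necessity.} Families that do not depend on $\xi$ show that the scheme is exact. So $\beta_n\ll\lambda_n$ and $\sum\beta_n=\infty$.

Fix $K\ge2$. Let $\xi=K$ with probability $1/K$, and $\xi=0$ otherwise. Take the family \eqref{eq:ratchet}, padded with zero components if $d>2$. Its mean has least fixpoint $(0,1)$. Write $(x_n,y_n)$ for the iteration from $(0,1)$. Define $D_n$ by \eqref{eq:D} with $\zeta_n=\xi_n-1$, and let
\[r_0=0,\qquad r_{n+1}=(1-\beta_n)\alpha_nr_n+\beta_n\in[0,1].\]
By induction $y_n-x_n=1+D_n-r_n$. Therefore
\[x_{n+1}=(1-\beta_n)\bigl(x_n+\lambda_n(D_n-r_n)^+\bigr).\]
Suppose that $x_n\to0$ with positive probability. On this event, Lemma~\ref{le:window} and $\beta_n\to0$ give $\lambda_n(D_n-r_n)^+\ll\beta_n$. By Lemma~\ref{le:conc} we obtain the deterministic statement
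\begin{equation}\label{eq:drift}
\lambda_n\,\E(D_n-r_n)^+\ll\beta_n.
\end{equation}

We now bound this expectation from below. Write $D=D_n$, $r=r_n$ and $s=\sqrt{K-1}\,\sigma_n$, so that $\E D^2=s^2$. The variable $D$ is a combination of the independent $\zeta_k$ with non-negative coefficients, and $\E\zeta_k^3\ge0$. Hence $\E D^3\ge0$, and
\[\E(D^+)^3\ge\tfrac12\E|D|^3\ge\tfrac12s^3.\]
As $|\zeta_k|\le K$, Hoeffding's inequality gives $\E|D|^5\le C_Ks^5$, where $C_K$ depends only on $K$.

Suppose $s>2r$. The inequality $(t^+)^3\le r^3+3t^2(t-r)^+$ yields $\E[D^2(D-r)^+]\ge s^3/8$. By Cauchy--Schwarz,
\[\frac{s^6}{64}\le\E[D^4(D-r)^+]\;\E(D-r)^+\le C_Ks^5\,\E(D-r)^+.\]
So in all cases $(s-2r)^+\le64C_K\,\E(D-r)^+$. Together with \eqref{eq:drift}, this gives
\[\lambda_n\bigl(\sqrt{K-1}\,\sigma_n-2r_n\bigr)^+\ll\beta_n.\]

Since $\lambda_nr_n\le r_n-r_{n+1}+\beta_n$, the sum of $\lambda_nr_n$ over any $\beta$-window is at most $2$. Hence the sum of $\lambda_n\sigma_n$ over a $\beta$-window starting at $m$ is at most
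\begin{equation}\label{eq:K}
\frac{4}{\sqrt{K-1}}+o(1)\qquad(m\to\infty),
\end{equation}
uniformly over such windows. As $K$ is arbitrary, $\lambda_n\sigma_n\ll\beta_n$.

\smallskip
\emph{Power laws.} The conditions $\beta_n\ll\lambda_n$ and $\sum\beta_n=\infty$ amount to $a<b\le1$. In this range $\beta_n=o(\lambda_n)$ and $\lambda_n/\lambda_{n+1}=1+o(\lambda_n)$. So $t_n=\sigma_n^2/\lambda_n$ satisfies
\[t_{n+1}=\bigl(1-(2+o(1))\lambda_n\bigr)t_n+(1+o(1))\lambda_n.\]
By Lemma~\ref{le:window}, $t_n\to1/2$. Thus $\lambda_n\sigma_n$ has order $n^{-3a/2}$, and $\lambda_n\sigma_n\ll\beta_n$ holds exactly when $b<3a/2$.\qed
\end{proof}

In Example~\ref{ex:ratchet} we have $K=2$, and $\lambda_n\sigma_n$ has order $n^{-9/10}$. Its sums over $\beta$-windows are unbounded, which contradicts \eqref{eq:K}. So in that example convergence to $(0,1)$ has probability zero.

\begin{proof}[of Theorem~\ref{th:harmonic}]
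The estimates are consistent, so again $\liminf x_n\ge v:=\mu f$ almost surely.

Let $v(i)<\infty$, and let $N_n(i)$ be the number of updates of component $i$ before step $n$. Once $N_n(i)\ge1$, the value $\bar f_n(v)(i)$ is the arithmetic mean of the values $f_k(v)(i)$ at these updates. The series
\[\sum_n\lambda_n(i)^{2/3}\bigl(f_n(v)(i)-v(i)\bigr)\]
converges almost surely, since $\sum N^{-4/3}<\infty$. By Kronecker's lemma, there is almost surely a constant $C$ such that
\[\bar f_n(v)\le v+e_n\quad\text{for all }n,\qquad\text{where }e_n(i)=C(1+N_n(i))^{-1/3}.\]
The vectors $e_n$ decrease to $0$, and $\sum\|\lambda_ne_n\|<\infty$.

Fix $k$. For $n\ge k$ put $t_n=\|e_k\|+\sum_{j=k}^{n-1}\|\lambda_je_j\|$. Let $m_n=\bar f_n(v)-e_n+t_n$ in the components where $v$ is finite, and $m_n=\infty$ in the others. Then $0\le m_n\le v+t_n$, so $f_n(m_n)\le f_n(v)+t_n$. In the finite components this gives
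\[\alpha_nm_n+\lambda_nf_n(m_n)\le\bar f_{n+1}(v)-e_n+\lambda_ne_n+t_n\le m_{n+1}.\]
By Lemma~\ref{le:compare} with zero errors,
\[\limsup x_n\le v+\|e_k\|+\sum_{j\ge k}\|\lambda_je_j\|.\]
Letting $k\to\infty$ proves convergence. The last assertion follows from Example~\ref{ex:rounds}.\qed
\end{proof}

\end{document}
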